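# Stable Black Holes in a Box of Any Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical stability of static vacuum black holes is analyzed with no symmetry assumed, for any wall and any temperature field. A stable black hole that is not flat has spherical horizons and entropy $S\ge 3\beta_{\min}^2/(16\pi)$, with equality only for Schwarzschild with the wall at $R=3M$. At high temperature the negative modes are counted exactly by the negative eigenvalues of $-\Delta+K$ on the horizon, assuming that this operator is invertible. A horizon can be made strictly stable by some box if and only if this operator is positive.

## 1 The Reduced Action

York's treatment of the Gibbons–Hawking partition function [1,2] supplies a short test for the thermal stability of a black hole:

- Place the system in a round box of radius $R$ at inverse temperature $\beta$;
- Keep only spherical geometries that obey the Hamiltonian constraint;
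- Accept an extremum of the action if it is a local minimum.

The geometries are labeled by a mass $M$. With $G=\hbar=1$, the action and its second derivative at an extremum are

$$I(M)=\beta R\left(1-\sqrt{1-2M/R}\right)-4\pi M^2,\qquad I''(M)=8\pi\,\frac{3M-R}{R-2M}. \tag{1}$$

The threshold is therefore $R=3M$. Brown [3] used this model to argue that the partition function needs a finite boundary. He also stressed that the datum on that boundary is a temperature *field* [4].

Later studies of Euclidean negative modes confirm the threshold for spherical backgrounds [5]. The localized Penrose inequality of Miao and Lu [6] allows nonspherical competitors, but the reference solution is still Schwarzschild. A general box, however, contains a distorted black hole. Its horizon can have any genus, and local vacuum solutions exist for every analytic horizon metric [7].

Which of these black holes can a box stabilize, and how small must the box be? Results A and B below give sharp necessary conditions for every box. Result C gives the complete answer at high temperature.

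Let $\Omega$ be a compact, connected, oriented three-manifold bounded by a wall $B$ and a horizon $\Sigma$. Both are nonempty, and either may be disconnected. All fields are smooth. A black hole in equilibrium is a metric $g$ and a lapse $N$, positive off $\Sigma$, such that

$$\nabla^2N=N\,\mathrm{Ric},\qquad \Delta N=0,\qquad N|_\Sigma=0,\qquad |\nabla N|_\Sigma=1 .$$

Then $N^2dt^2+g$, with $t$ of period $2\pi$, is smooth and Ricci flat. The scalar curvature $\mathcal R$ of $g$ vanishes, $\Sigma$ is totally geodesic, and the inverse temperature field is $\beta=2\pi N|_B$.

On a surface, $\gamma$, $K$, $k$ and $H$ denote the induced metric, Gauss curvature, second fundamental form and mean curvature. The unit normal $\nu$ points out of $\Omega$ on $B$ and into $\Omega$ on $\Sigma$. The horizon area is $A$, and $S=A/4$.

Now drop the symmetry from York's test. The competing geometries are all metrics on $\Omega$ that have $\mathcal R=0$, induce the given metric on $B$, and make $\Sigma$ minimal. Their action is

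$$I=\frac1{8\pi}\int_B\beta\,(H_0-H)-\frac A4 ,$$

where $H_0$ is a fixed reference term [4]. This reduces to Eq. (1) in spherical symmetry. Up to a constant, $4I$ equals $J(g,N)$, where

$$J(g,V)=-\frac12\int_\Omega V\mathcal R-\int_BVH-A$$

is defined for all metrics and all functions $V$ that vanish on $\Sigma$. For $\delta g=h$, with tangential part $h_T$, the standard first variation is

$$\delta J=\int_\Omega\left(E\cdot h-\tfrac12\mathcal R\,\delta V\right)-\int_B\left(P\cdot h_T+H\,\delta V\right)+\frac12\int_\Sigma\left(\nu(V)-1\right)\operatorname{tr}h_T, \tag{2}$$

$$2E=V\left(\mathrm{Ric}-\tfrac12\mathcal Rg\right)-\nabla^2V+g\,\Delta V,\qquad 2P=V(H\gamma-k)+\nu(V)\gamma .$$

At equilibrium only the wall integral survives.

Call $h$ *admissible* if $\delta\mathcal R=0$, $h_T=0$ on $B$, and $\delta H=0$ on $\Sigma$. Every admissible $h$ is tangent to a curve of competitors. To see this, multiply $g+\lambda h$ by the conformal factor that equals one on $B$ and restores $\mathcal R=0$ and $H|_\Sigma=0$. That factor solves a uniquely solvable Dirichlet–Robin problem and is $1+O(\lambda^2)$. By Eq. (2), the second derivative of $4I$ along the curve is

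$$Q(h)=\frac{d^2}{d\lambda^2}J(g+\lambda h,N)\Big|_{\lambda=0}.$$

The same value is obtained along any curve with tangent $h$ and fixed wall metric.

The black hole is *stable* if $Q\ge0$ on admissible variations. It is *strictly stable* if, in addition, $Q$ vanishes only on gauge variations. These are the Lie derivatives $\mathcal L_Yg$ with $Y$ zero on $B$ and tangent to $\Sigma$. The number of *negative modes* is the largest dimension of a space on which $Q$ is negative definite.

## 2 The Size of a Stable Box

Two operators on $\Sigma$ enter. The first is the stability operator of the horizon as a minimal surface,

$$L=-\Delta_\Sigma-\mathrm{Ric}(\nu,\nu)=-\Delta_\Sigma+K .$$

The second depends on the wall. Given $f$ on $\Sigma$, let $v$ be harmonic with $v=f$ on $\Sigma$ and $v=0$ on $B$, and set $\Lambda f=-\nu(v)|_\Sigma$. This Dirichlet-to-Neumann operator is symmetric, positive and invertible. Brackets and norms in this section are those of $L^2(\Sigma)$.

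We test stability with conformal deformations. Figueras, Murata and Reall [8] used such deformations to find instabilities of particular black strings, rings and rotating holes. Here the calculation can be completed on every background.

Choose any function $\phi$ on $\Sigma$. Let $v$ be the harmonic function that vanishes on $B$ and has $v|_\Sigma=\frac14\Lambda^{-1}L\phi$. Let $Y$ equal $\phi\nu$ on $\Sigma$ and vanish near $B$. Extend $g$, $v$ and $Y$ smoothly past $\Sigma$, and pull back $(1+\lambda v)^4g$ by the flow of $Y$. The tangent to this curve is $h=4vg+\mathcal L_Yg$. It is admissible, since on the horizon

$$\delta H=L\phi+4\nu(v)=0 .$$

The scalar curvature along the curve vanishes outside a layer of width $O(\lambda)$, and inside that layer both it and $N$ are $O(\lambda)$. So the bulk term of $J$ is $O(\lambda^3)$. On the wall, $H$ becomes $H+4\lambda\nu(v)$, which is linear in $\lambda$. The coefficient of $\lambda^2$ in the horizon area is

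$$6\|v\|^2+4\langle\phi,\nu(v)\rangle+\tfrac12\langle\phi,L\phi\rangle=6\|v\|^2-\tfrac12\langle\phi,L\phi\rangle .$$

Therefore

$$Q(h)=\langle\phi,L\phi\rangle-\tfrac34\|\Lambda^{-1}L\phi\|^2 . \tag{3}$$

The temperature field has dropped out. For every function $f$, Eq. (3) implies

$$Q(h)\le\langle\phi-f,L(\phi-f)\rangle+\langle f,(\tfrac43\Lambda^2-L)f\rangle , \tag{4}$$

because the right side exceeds the left by $\frac34\|\Lambda^{-1}L\phi-\frac43\Lambda f\|^2$.

Write $n(\cdot)$ for the largest dimension of a subspace on which an operator is negative definite. Let $F$ be such a subspace for $\frac43\Lambda^2-L$. Then $L$ is positive on $F$. Hence the $L$-orthogonal complement of $F$ contains a subspace $F'$ of dimension $n(L)$ on which $L$ is negative. For $\phi\in F\oplus F'$, take $f$ in Eq. (4) to be the $F$ component of $\phi$. This shows that $Q$ is negative definite on $F\oplus F'$.

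Finally, suppose $L\phi=0$ with $\phi\ne0$. Then $h=\mathcal L_Yg$ has $Q(h)=0$. It is not a gauge variation, since otherwise a nonzero Killing field would vanish on $B$. We have proved:

**Result A.** *In any box, with any temperature field, there are at least $n(L)+n(\frac43\Lambda^2-L)$ negative modes. Stability requires*

$$0\le-\Delta_\Sigma+K\le\tfrac43\Lambda^2 \tag{5}$$

*in the sense of quadratic forms. Strict stability also requires $-\Delta_\Sigma+K>0$.*

The left inequality is the one behind Hawking's topology theorem [9], where it follows from the horizon being outermost. Here it follows from thermodynamics. Applied to the constant function on one component of $\Sigma$, it gives $\int K\ge0$, so that component is a sphere or a torus. On a torus the constant is a null vector of $L\ge0$, and so $K=0$.

We also need the fact that the horizon metric determines the solution nearby (compare [7]). In Gaussian coordinates, with a prime for the derivative with respect to the distance $\rho$ from $\Sigma$,

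$$N''+HN'+\Delta_\gamma N=0,\qquad k'+(H+N'/N)\,k=K\,\mathrm{Id}-N^{-1}\nabla_\gamma^2N .$$

Given $\gamma|_\Sigma$, $k|_\Sigma=0$ and $N=\rho+\cdots$, these equations fix all Taylor coefficients in $\rho$ recursively. Static vacuum solutions are analytic in the interior and up to a nondegenerate horizon [10], so the solution is fixed. In particular, a flat torus component makes $g$ flat everywhere.

Suppose then that the black hole is stable and not flat, so that $\Sigma$ consists of $m$ spheres. Let $p$ be harmonic with $p=0$ on $\Sigma$ and $p=1$ on $B$. Then $\Lambda1=\nu(p)$. The right inequality in Eq. (5), applied to the constant function, gives $4\pi m\le\frac43\|\Lambda1\|^2$, or

$$\int_\Sigma|\nabla p|^2\ge3\pi m . \tag{6}$$

This is the general form of the statement that the box must be small. Enlarging the box decreases the left side, by the maximum principle. For Schwarzschild the left side is $\pi/(1-2M/R)$, so Eq. (6) is exactly $R\le3M$.

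Let $\beta_{\min}$ be the minimum of $\beta$ on the wall. The maximum principle gives $N\ge\beta_{\min}p/(2\pi)$, and hence $\nu(p)\le2\pi/\beta_{\min}$ on $\Sigma$. Inserting this in Eq. (6) yields $S\ge3m\beta_{\min}^2/(16\pi)$.

Suppose equality holds. The Hopf lemma then gives $N=\beta_{\min}p/(2\pi)$, so $\beta$ is constant and $\Lambda1=2\pi/\beta$. Moreover, the constant function is a null vector of the nonnegative operator $\frac43\Lambda^2-L$. Thus

$$K=L1=\tfrac43(2\pi/\beta)^2 .$$

Each component of $\Sigma$ is therefore round, with radius $2M$, where $M=\sqrt3\beta/(8\pi)$.

Follow the normal geodesics from one component. By uniqueness and analyticity, the solution along them is Schwarzschild, with $N=4M\sqrt{1-2M/r}$, until they meet the boundary. Since $0<N<\beta/(2\pi)$ in the interior, they all meet it at $r=3M$, on $B$. The shell $2M\le r\le3M$ thus covers $\Omega$ by a local isometry. The covering is one-to-one over the chosen component, so it is an isometry.

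It remains to check that this limiting shell is stable. We use the following theorem [6]. Let a compact, connected, orientable three-manifold with $\mathcal R\ge0$ be bounded by a round sphere of radius $R$ with $H>0$ and by a minimal surface of area $16\pi M'^2$, where $2M'<R$. If it contains no other closed minimal surface, then

$$\int_BH\le8\pi R\sqrt{1-2M'/R}.$$

Competitors near a Schwarzschild shell meet these hypotheses. Their coordinate spheres have $H=0$ at $\Sigma$ and $H>0$ elsewhere, which excludes other minimal surfaces by the maximum principle. Their action is therefore at least the function $I(M')$ of Eq. (1), with equality at Schwarzschild. It follows that $Q(h)\ge4I''(M)(\delta M')^2\ge0$ for $R\le3M$.

**Result B.** *If a stable black hole is not flat, its horizon consists of $m\ge1$ spheres, it satisfies Eq. (6), and*

$$S\ge\frac{3m}{16\pi}\,\beta_{\min}^2 .$$

*Equality holds if and only if it is the Schwarzschild black hole in the round isothermal box $R=3M$.*

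## 3 Stability at High Temperature

Conformal deformations can only detect instability. For a converse, every admissible variation must be controlled. We now do this for walls close to the horizon.

Let $(g,N)$ be given near a connected horizon $\Sigma$, of any genus, on which $L$ is invertible. Let $s$ be any smooth function with $s=0$ and $\nu(s)>0$ on $\Sigma$, and take the box $0\le s\le\varepsilon$. Its inverse temperature is $\beta=2\pi\varepsilon/\nu(s)+O(\varepsilon^2)$. So small $\varepsilon$ means high temperature, with an arbitrary profile. The choice $s=N$ gives isothermal walls.

Write $g=u^2ds^2+\gamma_s$. From here on, $\nabla$, $\Delta$, $K$, $k$ and $H$ refer to the leaves of constant $s$. A dot means $\partial_s$, and $^\circ$ marks a trace-free part. The norm of the Sobolev space $H^j(\Sigma)$ is $\|\cdot\|_j$. Constants are independent of $\varepsilon$ and $h$, and $\varepsilon$ is taken sufficiently small.

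The quantities $k$ and $N$ are $O(s)$, together with their tangential derivatives. The static equation shows that the squared length of the full gradient of $N$ is $1+O(s^2)$. Hence

$$\mu\equiv\nu(N)-1=O(s^2).$$

The Jacobi operators $L_s=-\Delta-\mathrm{Ric}(\nu,\nu)-|k|^2$ equal $L+O(s)$ and are uniformly invertible.

**The gauge.** We use a linear variant of Bartnik's quasi-spherical gauge [11]. Given an admissible $h$, we seek $Y=\zeta\nu+Z$, with $Z$ tangent to the leaves, such that $h'=h-\mathcal L_Yg$ is the tangent at $\lambda=0$ to

$$g_\lambda=e^{2\lambda\eta}u^2ds^2+e^{2\lambda\sigma}\,(\gamma e^{\lambda W})(dx+\lambda X\,ds,\;dx+\lambda X\,ds).$$

On every leaf we require three conditions:

1. $\delta H=0$.
2. $W$ is transverse and traceless.
3. $X$ is $L^2$-orthogonal to the conformal Killing fields.

The transverse traceless tensors and the conformal Killing fields of a leaf form spaces whose finite dimensions are fixed by the genus. Both spaces therefore vary smoothly with $s$. Let $w(s)$ be the vector of coefficients of $W$ in a smooth basis. Every norm of $W$ on a leaf is comparable to $|w|$.

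With $DZ=\frac12(\mathcal L_Z\gamma)^\circ$, conditions 1 and 2 read

$$L_s\zeta+Z\cdot\nabla H=\delta_hH,\qquad 2DZ+2\zeta k^\circ+W=h_T^\circ . \tag{7}$$

At $s=0$ this elliptic system decouples. It determines $\zeta$, $W$ and $Z$ uniquely, apart from the conformal Killing part $C$ of $Z$. This is because $L$ is invertible and the transverse traceless tensors are the orthogonal complement of the range of $D$. By perturbation, the same holds for small $s$.

The shift of $\mathcal L_Yg$ is $\dot Z+u^2\nabla(\zeta/u)$. Condition 3 is therefore a linear ordinary differential equation for $C(s)$, which we solve with $C(\varepsilon)=0$.

At $s=0$, Eq. (7) gives $L\zeta=0$. Thus $\zeta=0$ there, and $Y$ is tangent to $\Sigma$. The displacement of the wall, $\xi=\zeta|_B$, is a linear function of $h$. On the wall $h_T=0$, so $2DZ+W=-2\xi k^\circ$ and $2\sigma=-\xi H-\operatorname{div}Z$. Elliptic estimates give

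$$\|Z\|_2+|w|+\|\sigma\|_1\lesssim\varepsilon\|\xi\|_1\qquad\text{at }s=\varepsilon. \tag{8}$$

**The constraint.** For a metric with radial lapse $u$ and shift $X$,

$$\mathcal R=2K-2\frac{\Delta u}{u}-2\nu(H)-\frac32H^2-|k^\circ|^2,\qquad \nu=\frac{\partial_s-X}{u}. \tag{9}$$

Linearize this along $h'$, using $\delta\mathcal R=0$, $\delta H=0$ and the background identity $L_su=\dot H$. The result is

$$u^{-1}L_s(u\eta)=\Delta\sigma+O(|\sigma|+|w|)+O(s)\left(|\eta|+|X|+|\nabla X|+|\dot w|\right).$$

In terms of $\psi=\eta+\sigma$, the term $\Delta\sigma$ cancels. The only remaining derivative of $\sigma$ is $-2\nabla\ln u\cdot\nabla\sigma$, whose $H^{-1}$ norm is bounded by a multiple of $\|\sigma\|_0$. Inverting $L_s$ gives

$$\|\psi\|_1\lesssim\|\sigma\|_0+|w|+s\left(\|X\|_1+|\dot w|\right). \tag{10}$$

The condition $\delta H=0$ itself says

$$2\dot\sigma=\operatorname{div}X+uH\eta . \tag{11}$$

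Let $\|\cdot\|_*$ be the norm of $L^2(s\,ds\,dA)$ on the box, and define

$$\mathcal E=\|X\|_*^2+\|\nabla X\|_*^2+\|\dot w\|_*^2+\|\nabla\sigma\|_*^2,\qquad \mathcal F=\mathcal E+\|\xi\|_1^2 .$$

An integration by parts shows that

$$\int_0^\varepsilon sf^2\,ds\le\varepsilon^2f(\varepsilon)^2+\varepsilon^2\int_0^\varepsilon s\dot f^2\,ds .$$

Apply this to $\sigma$ and $w$, use Eqs. (8), (10) and (11), and absorb the terms of higher order in $\varepsilon$. This yields

$$\|\sigma\|_*+\|\eta\|_*+\|w\|_*+\|\nabla\psi\|_*\lesssim\varepsilon\,\mathcal F^{1/2}. \tag{12}$$

Call $\sigma,\eta,w,\nabla\psi$ the *small* variables. Call these, together with $X,\nabla X,\dot w,\nabla\sigma,\nabla\eta$, the *controlled* variables. Each controlled variable has norm $\lesssim\mathcal F^{1/2}$. Consequently, terms of the following two forms have integral $O(\varepsilon)\mathcal F$ with respect to $ds\,dA$:

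$$O(s)\times\text{small}\times\text{controlled},\qquad O(s^2)\times\text{controlled}\times\text{controlled}.$$

We call such terms *negligible*.

**The bulk.** Insert Eq. (9) in $J$ and integrate by parts. Then use $\iint uH\,ds\,dA=|B|-A$, where $|B|$ is the wall area. The horizon area cancels, leaving the exact formula

$$J=-|B|+\iint\left[\tfrac12uN|k^\circ|^2-\tfrac14uNH^2-\mu uH-uNK-\nabla u\cdot\nabla N\right]ds\,dA . \tag{13}$$

Here all geometric quantities, including $\mu=\nu(N)-1$, belong to the metric at which $J$ is evaluated. Along $g_\lambda$, with $N$ held fixed, Eq. (11) gives

$$\begin{aligned}
(uH)_\lambda&=uH(1+\lambda\eta)-2\lambda^2X\cdot\nabla\sigma,\\
(uk^\circ)_\lambda&=uk^\circ+\lambda\left(\tfrac12\dot W-DX+O(s)|w|\right)+O(\lambda^2),\\
\mu_\lambda&=e^{-\lambda\eta}\left(1+\mu-\lambda u^{-1}X\cdot\nabla N\right)-1,\\
(K\,dA)_\lambda&=(\hat K-\lambda\hat\Delta\sigma)\,dA,\qquad dA_\lambda=e^{2\lambda\sigma}dA .
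\end{aligned}$$

Hats refer to the metric $\gamma e^{\lambda W}$, and $k^\circ$ is written with mixed indices. The $\lambda^2$ coefficient in the second line is quadratic in controlled variables.

Now collect the coefficient of $\lambda^2$ in the integrand of Eq. (13).

- The first term gives $\frac N{2u}|\frac12\dot W-DX|^2$. Its other contributions contain $N$ and one more factor $O(s)$, so they are negligible.
- The second and third terms are negligible, because $N$, $\nabla N$ and $H$ are $O(s)$ and $\mu=O(s^2)$. In particular, $X\cdot\nabla\sigma$ occurs only with a coefficient $O(s^2)$.
- After an integration by parts on the leaves, the last two terms give $-uN\,\nabla\eta\cdot\nabla\sigma$. Every other contribution has a coefficient $O(s)$ and an undifferentiated factor $\eta$ or $w$. Since $\eta=\psi-\sigma$, what remains is $uN|\nabla\sigma|^2$, up to negligible terms.

The range of $D$ is orthogonal to the transverse traceless tensors. Also, condition 3 gives the elliptic estimate $\|X\|_1\lesssim\|DX\|_0$. So for some $c>0$,

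$$\left\|\tfrac12\dot W-DX\right\|_0^2\ge c\left(|\dot w|^2+\|X\|_1^2\right)-O(|w|^2).$$

Both $N/u$ and $uN$ are bounded below by a positive multiple of $s$.

Let $J''$ be the Hessian of $J$ at $(g,N)$, as a symmetric bilinear form on pairs $(\delta g,\delta V)$, and put $a'=(h',0)$. By Eq. (2), the second derivative of $J(g_\lambda,N)$ differs from $J''(a',a')$ by a wall integral quadratic in $\sigma$ and $w$. That integral and the second derivative of $|B|$ are $O(\varepsilon^2)\|\xi\|_1^2$, by Eq. (8). Hence, with a new $c>0$,

$$J''(a',a')\ge c\,\mathcal E-O(\varepsilon)\mathcal F . \tag{14}$$

**The wall.** It remains to account for $Y$, which moves $B$. Put $a=(h,0)$ and $y=(\mathcal L_Yg,\,Y(N))$.

The variation $y$ preserves the field equations. Since $Y$ is tangent to $\Sigma$, it also preserves the horizon conditions. Differentiating Eq. (2) along $y$ therefore leaves only a wall integral. For any pair $b=(h_b,v_b)$,

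$$J''(y,b)=-\int_B\left[\delta_y(P\,dA)\cdot(h_b)_T+v_b\,\delta_y(H\,dA)\right]. \tag{15}$$

In particular $J''(y,a)=0$, and so

$$Q(h)=J''(a-y,a-y)-J''(y,y).$$

Now $a-y=a'-(0,Y(N))$, and $J$ is affine in $V$. Since $h'$ has $\delta\mathcal R=0$ and $\delta H=0$,

$$J''(a-y,a-y)=J''(a',a')+4\int_BY(N)\,H\sigma .$$

The last integral is $O(\varepsilon^2)\|\xi\|_1^2$.

Next set $b=y$ in Eq. (15). The density $\delta_y(P\,dA)$ is a differential expression of second order in $\xi$ and first order in $Z$, with uniformly smooth coefficients. Its $H^{-1}$ norm is thus $\lesssim\|\xi\|_1$. It is paired with $2\xi k+\mathcal L_Z\gamma$, whose $H^1$ norm is $\lesssim\varepsilon\|\xi\|_1$ by Eq. (8). The other term involves

$$Y(N)=(1+\mu)\xi+Z\cdot\nabla N,\qquad \delta_y(H\,dA)=\left[L_\varepsilon\xi+H^2\xi+\operatorname{div}(HZ)\right]dA .$$

Therefore $-J''(y,y)=\langle\xi,L\xi\rangle+O(\varepsilon)\|\xi\|_1^2$. Together with Eq. (14), this gives

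$$Q(h)\ge c\,\mathcal E+\langle\xi,L\xi\rangle-O(\varepsilon)\mathcal F . \tag{16}$$

Consider the admissible variations for which $\xi$ is orthogonal to the negative eigenfunctions of $L$. They form a subspace of codimension at most $n(L)$. On it, $\langle\xi,L\xi\rangle$ is bounded below by a positive multiple of $\|\xi\|_1^2$, because $L$ is elliptic and invertible. Equation (16) then bounds $Q$ below by a positive multiple of $\mathcal F$.

If $\mathcal F=0$, then Eq. (12) gives $h'=0$ and Eq. (8) gives $Y=0$ on $B$. So $h$ is a gauge variation. Modulo gauge, $Q$ is thus positive definite on a subspace of codimension at most $n(L)$. By Result A, it is negative definite on a subspace of dimension $n(L)$. We conclude:

**Result C.** *Suppose $-\Delta_\Sigma+K$ is invertible on a connected static vacuum horizon. For every choice of $s$ and all sufficiently small $\varepsilon$, the black hole in the box $0\le s\le\varepsilon$ has exactly $n(-\Delta_\Sigma+K)$ negative modes, and $Q$ is nondegenerate modulo gauge.*

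*Consequently, by Result A, a connected static vacuum horizon can be enclosed in a box that makes it strictly stable if and only if $-\Delta_\Sigma+K>0$.*

For example, consider a horizon with $K=-1$ for which $1$ is not a Laplace eigenvalue. In a hot box it has one negative mode for each Laplace eigenvalue below $1$. By contrast, every spherical horizon with $K\ge0$ is strictly stable in a hot enough box. The class $-\Delta_\Sigma+K>0$ is the one that Mantoulidis and Schoen realized as horizons of asymptotically flat initial data [9]. Here it acquires a thermodynamic meaning.

For static vacuum black holes, the test of Section 1 is thus replaced by the following:

- Find the lowest eigenvalue of $-\Delta_\Sigma+K$ on the horizon;
- If it is negative, every box leaves the black hole unstable;
- If it is positive, a hot enough box with any temperature profile makes it strictly stable;
- For a larger box, check Eq. (5); if it fails, the black hole is unstable.

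Stability here has the meaning it has in Refs. [2,3]: it concerns the second variation of the action on the constraint surface. No claim is made about time-dependent fluctuations or about the global minimum of the action. Equation (5) is also sufficient for Schwarzschild in a round box. Whether it is sufficient for a wider class of thick boxes is left open.
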